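# Homotopy types of gauge groups of SU(n)- and PU(n)-bundles over even-dimensional spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gauge groups of $\mathrm{SU}(n)$-bundles over $S^{2i}$, with $2\le i\le n$, are governed by a single Samelson product. We show that its order is $\operatorname{lcm}(n-i+1,\dots,n+i-1)$, up to a factor which is bounded independently of $n$ and has no prime divisor greater than $i$. This classifies the gauge groups at every prime $p>i$, in every rank. The corresponding product on $\mathrm{PU}(n)$ is known to have the same order when $n$ is prime. We show that, over each sphere $S^{2i}$, the ratio of the two orders is unbounded as $n$ varies.

## 1 Introduction

The *gauge group* of a principal $G$-bundle $P\to X$ is the topological group of equivariant self-maps of $P$ over $X$. For $G$ a compact connected Lie group and $X$ a finite complex, Crabb and Sutherland [5] proved that these groups fall into finitely many homotopy types. The basic problem in the subject is to list them.

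We take $G=\mathrm{SU}(n)$ or $\mathrm{PU}(n)$ and $X=S^{2i}$, with $2\le i\le n$. The bundles are then indexed by $k\in\mathbb Z$, and we write $\mathcal G_{i,k}(G)$ for their gauge groups. The homotopy types are controlled by the order of the Samelson product of a generator of $\pi_{2i-1}(G)$ with the identity of $G$. Denote this order by $d(n,i)$ for $\mathrm{SU}(n)$ and by $d'(n,i)$ for $\mathrm{PU}(n)$.

Kono's classification [17] rests on $d(2,2)=12$. Hamanaka and Kono [10, 11] found $d(3,2)=24$ and $d(3,3)=120$, and Theriault [27] found $d(5,2)=120$. Cutler and Theriault [6] settled $\mathrm{SU}(4)$ over $S^4$ after looping. At an odd prime $p$, the closest results to ours are those of Theriault [28], for $S^4$ and $n\le(p-1)^2+1$, and of Kishimoto, Kono and Tsutaya [16], for $i<p$ and $n\le 2p-1$. All of these bound the rank. In arbitrary rank, the literature provides necessary conditions for an equivalence [7, 10, 20, 21, 25].

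Our first main result has no restriction on the rank or on the sphere. Put
$$L(n,i)=\operatorname{lcm}(n-i+1,\ n-i+2,\ \dots,\ n+i-1).$$

**Theorem 1.** *For each $i\ge2$ there is a positive integer $c_i$, with no prime factor greater than $i$, such that*
$$L(n,i)\ \big|\ d(n,i)\ \big|\ c_i\,L(n,i)\qquad\text{for all } n\ge i.$$

We abbreviate these integers to $L$, $d$ and $d'$. We write $(a,b)$ for the greatest common divisor and $\nu_p$ for the $p$-adic valuation.

**Theorem 2.** *For $\mathrm{SU}(n)$-bundles over $S^{2i}$, with $2\le i\le n$:*

*(a) if $\mathcal G_{i,k}\simeq_{(p)}\mathcal G_{i,l}$, then $\nu_p(L,k)=\nu_p(L,l)$;*

*(b) if $p>i$ and $\nu_p(L,k)=\nu_p(L,l)$, then $\mathcal G_{i,k}\simeq_{(p)}\mathcal G_{i,l}$;*

*(c) if $(c_iL,k)=(c_iL,l)$, then $\mathcal G_{i,k}\simeq\mathcal G_{i,l}$ when localised rationally or at any prime.*

Extending [12, 14], Rea [22] proved that $d'=d$ when $n$ is an odd prime. For every $n$, he showed that $d$ divides $d'$ and that each prime factor of $d'/d$ divides $n$. We find that the equality fails for general $n$, for an arithmetic reason.

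**Theorem 3.** *The constant $c_i$ may be chosen so that $d'$ divides $c_i\,d^{\,6i+1}$ for all $n\ge i$. Moreover, let $p>i$ be a prime dividing $n$.*

*(a) If $p-1$ divides none of $n-i,\dots,n+i$, then $\nu_p(d')=\nu_p(d)$.*

*(b) If $p-1$ divides $n-2$, then $\nu_p(d')>\nu_p(d)$.*

**Theorem 4.** *For $\mathrm{PU}(n)$-bundles, Theorem 2(a) remains true. Theorem 2(b) remains true if $p\nmid n$, if $p=n$, or if $p$ is as in Theorem 3(a). It is false if $p$ is as in Theorem 3(b), in which case $\mathcal G_{i,L}(\mathrm{PU}(n))\not\simeq_{(p)}\mathcal G_{i,0}(\mathrm{PU}(n))$.*

We do not determine the best value of $c_i$, nor the exact value of $\nu_p(d')$ at the remaining primes dividing $n$.

The proofs regard the Samelson product as a crossed homomorphism in its second variable, and require no calculation of unstable homotopy groups. They use three earlier ideas:

- Bott's analysis of the commutator [3], together with Lundell's unstable Bott map [19];
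- unstable Adams operations, which Kishimoto, Kono and Tsutaya [15] used to decompose gauge groups;
- the approximation of Stiefel manifolds by spaces of sections over projective spaces, due to Haefliger and Hirsch (see [13]).

Theorem 1 is proved in Section 3, Theorem 3 in Section 4, and Theorems 2 and 4 in Section 5.

## 2 Homotopy types of SU(n)- and PU(n)-gauge groups

### 2.1 Gauge groups and Samelson products

Let $\delta_m$ denote a generator of $\pi_{2m-1}(\mathrm U(n))$. For $m\ge2$ we use the same symbol in $\mathrm{SU}(n)$ and $\mathrm{PU}(n)$. By [2, 8], evaluation at the basepoint fits into a homotopy fibration
$$\mathcal G_{i,k}(G)\longrightarrow G\xrightarrow{\ \partial_k\ }\Omega^{2i-1}_0G .$$
By [18], $\partial_k\simeq k\partial_1$ and $\partial_1$ is adjoint to $\langle\delta_i,1\rangle$. Its order is finite, since $G$ is rationally homotopy commutative. Power maps of degree prime to $p$ are $p$-local equivalences, which gives the following.

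**Lemma 1** (Theriault [26, Lemma 3.1]). *Let $m$ be the order of $\partial_1$. If $\nu_p(m,k)=\nu_p(m,l)$, then $\mathcal G_{i,k}\simeq_{(p)}\mathcal G_{i,l}$. All the $\mathcal G_{i,k}$ are rationally equivalent.* ∎

### 2.2 Commutators and Stiefel manifolds

For a finite complex $Z$ and a pointed space $Y$, put $\pi_a(Z;Y)=[\Sigma^aZ_+,Y]$. For $a\ge2$, this group is the same for $Y=\mathrm{SU}(n)$, $\mathrm U(n)$ and $\mathrm{PU}(n)$.

A map $g$ from $Z$ to $\mathrm U(n)$ or $\mathrm{PU}(n)$ acts on $\pi_a(Z;\mathrm U(n))$ by pointwise conjugation. Denote this operator by $T_g$. The action is nilpotent, because $g$ is null-homotopic on each cell and so acts trivially on the quotients of the skeletal filtration. If $\delta_i$ is regarded as a class constant on $Z$, then
$$T_g\delta_i-\delta_i=\pm\langle\delta_i,g\rangle$$
in the direct summand $[\Sigma^{2i-1}Z,\mathrm U(n)]$.

For $1\le i\le n$, let $W=\mathrm U(n+i)/\mathrm U(n)$. This is the space of isometric embeddings $\mathbb C^i\to\mathbb C^n\oplus\mathbb C^i$, based at the inclusion $x_0$ of the second summand. There is an exact sequence
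$$\pi_{2i}(Z;\mathrm U(n+i))\to\pi_{2i}(Z;W)\xrightarrow{\ \Delta\ }\pi_{2i-1}(Z;\mathrm U(n))\to\pi_{2i-1}(Z;\mathrm U(n+i)).$$
A map $g\colon Z\to\mathrm U(n)$ acts on the whole sequence, the action on $W$ being left multiplication by $g\oplus1$.

Represent $\delta_i$ in the copy of $\mathrm U(i)$ on the last $i$ coordinates of $\mathbb C^n$, and extend $\delta_i^{-1}\oplus\delta_i$ to a map $\gamma\colon D^{2i}\to\mathrm U(2i)$. On $\partial D^{2i}$ we have $\gamma^{-1}(g\oplus1)\gamma=\delta_ig\delta_i^{-1}\oplus1$. We therefore obtain a class
$$J(g)=\gamma^{-1}(g\oplus1)\gamma\, x_0\in\pi_{2i}(Z;W),\qquad \Delta J(g)=\pm(T_g\delta_i-\delta_i).\tag{1}$$

### 2.3 Adams operations

The Galois group of $\overline{\mathbb Q}/\mathbb Q$ acts on the $p$-completed homotopy type of $V(\mathbb C)$, functorially in the smooth $\mathbb Q$-variety $V$ [1, 24]. Given an integer $q$ prime to $p$, some element $\psi$ acts as $q$ on $H^2(\mathbb CP^r;\mathbb Z_p)$, and with degree $q^w$ on $\mathbb C^w\setminus0\simeq S^{2w-1}$.

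Applying this to $\mathrm{GL}_n$, $\mathrm{PGL}_n$ and the varieties of frames gives self-maps $\psi$ of the completions of $\mathrm U(n)$, $\mathrm{PU}(n)$ and the Stiefel manifolds. They commute with products, conjugation, and the standard inclusions and projections. In particular,
$$\psi\delta_i=q^i\delta_i,\qquad \psi T_g=T_{\psi g}\psi .$$
Whenever $\psi$ is used, target spaces are completed at $p$. This tensors the abelian groups $\pi_a(Z;-)$ with $\mathbb Z_p$.

For $a\ge2$, a map of degree $r$ acts on $\pi_a(Z;S^{2w-1})$ as multiplication by $r$, provided that $p$ is odd or $r\equiv0,1\pmod 4$ (see [4]). We always take $q>1$, with $q\equiv1\pmod4$ if $p=2$. Filtering $\mathrm U(N)/\mathrm U(n)$ by spheres then shows that
$$\prod_{w=n+1}^{N}(\psi-q^w)\quad\text{annihilates}\quad\ker\big(\pi_{2i-1}(Z;\mathrm U(n))\to\pi_{2i-1}(Z;\mathrm U(N))\big).\tag{2}$$

## 3 Samelson products on SU(n)

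### 3.1 The lower bound and the primes $p>i$

**Lemma 2.** *For each prime $p$, there is an $m$ with $2\le m\le n$ such that $p^{\nu_p(L)}$ divides the order of $\langle\delta_i,\delta_m\rangle$ in $\mathrm{SU}(n)$. In particular, $L$ divides $d$.*

*Proof.* Bott [3] showed that $\langle\delta_i,\delta_m\rangle$ is $(i-1)!\,(m-1)!$ times a generator of $\pi_{2m+2i-2}(\mathrm U(m+i-1))\cong\mathbb Z/(m+i-1)!$. Its order there is
$$m\binom{m+i-1}{i-1}=(m+i-1)\binom{m+i-2}{i-1}.$$
For $\max(2,n-i+1)\le m\le n$, the order in $\mathrm{SU}(n)$ is a multiple of this. The integers $m$ and $m+i-1$ so obtained include every integer greater than $1$ in $[n-i+1,n+i-1]$. ∎

The lifting in the next proof is Lundell's [19].

**Lemma 3.** *For $g\colon Z\to\mathrm U(m)$, the integer $m(m+1)\cdots(m+i-1)$ annihilates $T_g\delta_i-\delta_i$ in $\pi_{2i-1}(Z;\mathrm U(m+i-1))$.*

*Proof.* We may take $g$ to be the identity of $\mathrm U(m)$. Let $\pi\colon\mathrm U(m)\to S^{2m-1}$ send $g$ to $ge_m$. First apply (1) with $(n,i)=(m,1)$ and
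$$\gamma(\zeta)=\begin{pmatrix}\bar\zeta&\sqrt{1-|\zeta|^2}\\-\sqrt{1-|\zeta|^2}&\zeta\end{pmatrix}.$$
Then $J(g)$ is $\Sigma^2\pi$ followed by a self-map of $S^{2m+1}$. This self-map has degree $\pm1$, since it takes the value $-e_{m+1}$ only where $\zeta=0$ and $ge_m=-e_m$, and does so transversally.

As $m\delta_1$ is represented by a central loop, $\Delta(m\Sigma^2\pi)=0$. Thus $m\Sigma^2\pi$ lifts to a map $\Sigma^2\mathrm U(m)\to\mathrm U(m+1)$. By iteration, $m(m+1)\cdots(m+i-1)\Sigma^{2i}\pi$ lifts to $\mathrm U(m+i)$.

Now place $\mathrm U(m)$ on the first $m$ coordinates of $\mathbb C^{m+i-1}$, and $\mathrm U(i)$ on the last $i$. Since $\mathrm U(m-1)$ commutes with $\mathrm U(i)$, the product $\langle\delta_i,g\rangle$ is $\Sigma^{2i-1}\pi$ followed by an element of $\pi_{2m+2i-2}(\mathrm U(m+i-1))$. That group is generated by the boundary of the identity of $S^{2m+2i-1}$. So $\langle\delta_i,g\rangle$ is a multiple of the boundary of $\Sigma^{2i}\pi$, and the statement follows. ∎

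**Lemma 4.** *If $p>i$, then $\nu_p(d)\le\nu_p(L)$.*

*Proof.* Complete at $p$, and let $q$ be a primitive root modulo $p$. Take $Z=\mathrm{SU}(n)$, and for $g\in[Z,\mathrm U(n)]$ put $v(g)=L(T_g\delta_i-\delta_i)$. Then
$$v(gh)=v(g)+T_gv(h),\qquad\psi v(g)=q^iv(\psi g).$$
Let $V$ be the $\mathbb Z_p$-span of the elements $v(g)$. Let $V'\subset V$ be the span of the elements $T_gx-x$ with $x\in V$. Both are stable under $\psi$, and $v$ induces a homomorphism
$$\bar v\colon[Z,\mathrm U(n)]\longrightarrow V/V'.$$
Since the action is nilpotent, $V=V'$ implies $V=0$. It is therefore enough to show that $\bar v=0$.

We prove by induction on $m\le n$ that $\bar v(g)=0$ for every $g\colon Z\to\mathrm U(m)$. This holds for $m=n-i$, because $\mathrm U(n-i)$ commutes with a copy of $\mathrm U(i)$.

Let $m>n-i$. The formula $\varphi(x)=\psi(x)x^{-q^m}$ defines a self-map of the pair $(\mathrm U(m),\mathrm U(m-1))$. It induces $\psi-q^m=0$ on the relative homotopy groups, which are those of $S^{2m-1}$. So if $g$ carries one skeleton of $Z$ into $\mathrm U(m-1)$, then $\varphi g$ can be deformed to carry the next one there. Hence $\varphi^rg$ compresses into $\mathrm U(m-1)$ for large $r$. Since $\bar v(\varphi g)=q^{-i}(\psi-q^{m+i})\bar v(g)$, the inductive hypothesis gives
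$$(\psi-q^{m+i})^r\,\bar v(g)=0.$$

On the other hand, each of $m,\dots,m+i-1$ divides $L$, and at most one of them is divisible by $p$. By Lemma 3, $v(g)$ vanishes in $\mathrm U(m+i-1)$. So (2) gives
$$\prod_{w=n+1}^{m+i-1}(\psi-q^w)\,\bar v(g)=0.$$
For these $w$ we have $0<m+i-w<p-1$, so $q^{m+i}-q^w$ is a unit. The two polynomials in $\psi$ therefore generate the unit ideal, and $\bar v(g)=0$. ∎

### 3.2 The primes $p\le i$

We now fix $p$ and $i$, let $n$ vary, and complete at $p$ throughout. Put $Z_n=\mathrm{SU}(n)$, and let $g\colon Z_n\to\mathrm U(n)$ be the inclusion. The plan is to compute $J(g)$ and the iterated Bott map modulo torsion whose order is bounded independently of $n$.

**Lemma 5.** *For $a\ge2$, the kernel and cokernel of $E^2\colon\pi_a(Z;S^{2w-1})\to\pi_{a+2}(Z;S^{2w+1})$ are annihilated by $p^3$.*

*Proof.* By Gray [9] and Richter [23], at every prime there are fibrations
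$$S^{2w-1}\xrightarrow{E^2}\Omega^2S^{2w+1}\to BW_w,\qquad BW_w\to\Omega^2S^{2wp+1}\xrightarrow{\ \phi\ }S^{2wp-1},$$
with $E^2\phi$ homotopic to the $p$-th power map. Thus $p$ annihilates the kernel of $\phi_*$. The composite $\phi E^2$ has degree $p$, and a map of degree $p^2$ induces multiplication by $p^2$. So $p^2$ annihilates the cokernel of $\phi_*$. Hence $p^3$ annihilates $\pi_a(Z;BW_w)$ for $a\ge2$. ∎

For a sequence of abelian groups $B_n$, defined for large $n$, put
$$\{B_n\}=\mathbb Q\otimes\Big(\prod_nB_n\Big/\bigoplus_nB_n\Big).$$
This is an exact functor. A sequence $(x_n)$ is zero in $\{B_n\}$ precisely when a single non-zero integer annihilates $x_n$ for all large $n$. We regard $n$ itself as an element of the $\mathbb Q$-algebra $R=\{\mathbb Z_p\}$.

Let $K$ be a finite complex independent of $n$. Let $E=(E_n)$ be a sequence of complex vector bundles over $K$ of rank $n+e$, with $e$ fixed. Define
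$$h^a(K;E)=\operatorname*{colim}_{c}\ \big\{\pi_{c-a}\,\Gamma(K\times Z_n;\,S^{E_n\oplus\mathbb R^c})\big\},\qquad\Pi^*=h^*(\mathrm{pt};\mathbb C^n).$$
Here $S^E$ is the fibrewise one-point compactification, and $\Gamma$ is the space of sections, based at infinity. This is a cohomology theory on finite complexes over $K$. Only a bounded number of suspensions is allowed, since the colimit is taken last.

**Lemma 6.** *There are natural isomorphisms $h^*(K;E)\cong H^*(K;\mathbb Q)\otimes\Pi^*$, of degree $2e$, and likewise for pairs. A sequence of stable fibrewise maps $S^{E_n}\to S^{E'_n}$ acts as multiplication by the class in $H^*(K;R)$ which records its effect on Thom classes.*

In particular, bundle isomorphisms act as the identity, and an inclusion $E\subset E\oplus F$ acts as the Euler class $e(F)$.

*Proof.* Let $\omega_n^*$ be the graded group of stable fibrewise maps $S^{E_n}\to S^{E'_n}$. In each degree, its Atiyah–Hirzebruch spectral sequence involves a finite range of stable stems, independent of $n$. The positive stems are finite, so the Hurewicz map identifies $\{\omega^*_n\}$ with $H^*(K;R)$, compatibly with composition.

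For large $n$, the maps of a given degree desuspend. After one further suspension, composition with them is additive in both variables. So $\{\omega_n^*\}$ acts on $h^*$.

The element with Hurewicz image $1$ is invertible, and identifies $h^*(K;E)$ with the theory for the trivial bundles. For trivial bundles, the action gives a map of cohomology theories $H^*(K;\mathbb Q)\otimes\Pi^*\to h^*(K;E)$, which is an isomorphism on a point. ∎

Let $\lambda$ be a line bundle over $K$, and put $z=c_1(\lambda)$. Then $g\oplus1$ acts on $n\lambda\oplus F$ over $K\times Z_n$. It commutes with stable maps which involve only $F$ and the suspension coordinates. So the induced automorphism of $H^*(K;\mathbb Q)\otimes\Pi^*$ is independent of $F$ and is $H^*(K;R)$-linear. By naturality, it is given by an invertible power series
$$A(z)=\sum_{j\ge0}A_jz^j,\qquad A_j\colon\Pi^*\to\Pi^{*-2j}.$$

Two sequences $u,v$ of nowhere-zero sections of $E_n$ over $K\times Z_n$ have a difference class $D(u,v)\in h^{-1}(K;E)$. It is the loop which runs from $\infty$ to $0$ along the ray of $u$, and returns along the ray of $v$. This class is natural and homotopy invariant, and $D(u,v)+D(v,v')=D(u,v')$.

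For large $n$, the bundle $n\lambda$ has a nowhere-zero section $v$ over $K$, unique up to homotopy. By naturality, $D(gv,v)$ is a power series $\sigma(z)=\sum\sigma_jz^j$ with coefficients in $\Pi^*$. Any nowhere-zero section $v$ of $n\lambda\oplus F$ over $K$ can be deformed into $n\lambda$, so
$$D((g\oplus1)v,v)=e(F)\,\sigma(z).\tag{3}$$

Similarly, for $y\in\{\pi_{2a}(Z_n;\mathrm U(n+e))\}$ with $a\ge1$, define $s(y)\in\Pi^*[[z]]$ by
$$D(yv,v)=\iota_{2a}\,s(y),$$
where $\iota_{2a}$ generates $H^{2a}(S^{2a})$. The map $s$ is additive, and the analogue of (3) holds.

Finally, take $K=\mathbb CP^{i-1}$ and $\lambda=\mathcal O(1)$. A point of $W$ is then a nowhere-zero section of $(n+i)\lambda$. The formula $D(x,x_0)=\iota_{2i}\,s(x)$ defines an $R$-linear map
$$s\colon\{\pi_{2i}(Z_n;W)\}\longrightarrow\Pi^*[z]/(z^i).$$
On classes coming from $\mathrm U(n+i)$, it agrees with the previous map modulo $z^i$.

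**Lemma 7.** *This map $s$ is injective, and satisfies*
$$s(T_gx)=A(z)s(x),\qquad s(\psi x)(qz)=q^{n+i}s(x)(z),\qquad s(J(g))=\pm(i-1)!\,\sigma(z).$$

*Proof.* Put $N=n+i$. For $1\le r\le i$, the same construction gives maps
$$\mathrm U(N)/\mathrm U(N-r)\longrightarrow\Gamma(\mathbb CP^{r-1};\Omega S^{N\lambda}),$$
compatible with restriction from $r$ to $r-1$. On the fibres of restriction we obtain a map $S^{2(N-r)+1}\to\Omega^{2r-1}S^{2N}$. Its adjoint has degree $\pm1$. Indeed, the section defined by a frame $(e_1,\dots,e_{r-1},u)$ is antipodal to the standard one only when $u=-e_r$, and then only at $[e_r]$, transversally.

So the map on fibres is an iterated suspension, up to sign. By Lemma 5, the five lemma and induction on $r$, the map from $\{\pi_a(Z_n;\mathrm U(N)/\mathrm U(N-r))\}$ to $h^{-a-1}(\mathbb CP^{r-1};N\lambda)$ is injective for $a\ge2$ and bijective for $a\ge3$.

The first formula holds because $g\oplus1$ fixes $x_0$.

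For the second, the universal section $W\times\mathbb CP^{i-1}\to N\lambda\setminus0$ is modelled by a map of $\mathbb Q$-varieties over $\mathbb P^{i-1}$. It therefore commutes with $\psi$. On the target, $\psi$ has fibre degree $q^N$ and covers the map $z\mapsto qz$. Now apply Lemma 6.

For the third, let $F\subset\mathbb C^{2i}$ be the bundle over $S^{2i}=D^{2i}/\partial D^{2i}$ whose fibre is the image of $\gamma x_0$. Its clutching function is $\delta_i^{\pm1}$, so $c_i(F)=\pm(i-1)!\,\iota_{2i}$. Over the projective bundle $P(F)$, the tautological line defines a nowhere-zero section $v$ of $N\lambda$. The map $\gamma$ gives a relative homeomorphism
$$(D^{2i},\partial D^{2i})\times\mathbb CP^{i-1}\longrightarrow(P(F),\mathbb CP^{i-1}).$$
Pulling back the relative class $D((g\oplus1)v,v)$ and applying the bundle automorphism $\gamma^{-1}$ yields $D(J(g),x_0)$. The relative cohomology injects into that of $P(F)$, where (3) gives
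$$D((g\oplus1)v,v)=z^i\sigma(z)=\pm c_i(F)\,\sigma(z).\qquad∎$$

Let $\vartheta=z\,d/dz$, and put $\tau(z)=A(z)^{-1}(\vartheta-n)\sigma(z)$.

**Lemma 8.** *For each $a\ge1$ there is a class $y_a\in\{\pi_{2a}(Z_n;\mathrm U(n+a))\}$ such that*
$$s(y_a)=(\vartheta-n-a+1)\cdots(\vartheta-n-1)\,\tau(z),$$
*the product of operators being empty when $a=1$.*

*Proof.* Let $\eta$ be the Hopf line bundle over $S^2$, with $c_1(\eta)=t$. Fix an isomorphism $N\eta\oplus\eta^{-N}\cong\mathbb C^{N+1}$ which is standard at the basepoint. A $\mathrm U(N)$-valued map $y$ then gives a $\mathrm U(N+1)$-valued map $\hat y=(y\otimes1_\eta)\oplus1$, with an additional parameter in $S^2$.

Apply (3) to the line bundle $\eta\lambda$, with $F=\eta^{-n}\lambda$. Since $t^2=0$, we get
$$D(\hat gv,v)=(z-nt)\,\sigma(z+t)=z\sigma(z)+t(\vartheta-n)\sigma(z).$$
The first term is $D((g\oplus1)v,v)$. Hence $y_1=(g\oplus1)^{-1}\hat g$ satisfies
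$$D(y_1v,v)=A(z)^{-1}D(\hat gv,(g\oplus1)v)=t\,\tau(z).$$

For $a\ge1$, put $N=n+a$. The class $\hat y_a-(y_a\oplus1)$ in $\{\pi_{2a}(S^2\times Z_n;\mathrm U(N+1))\}$ vanishes over the basepoint of $S^2$, and so defines $y_{a+1}$. The same calculation and the additivity of $s$ give $s(y_{a+1})=(\vartheta-N)s(y_a)$. ∎

**Lemma 9.** *For fixed $p$ and $i$, the difference $\nu_p(d(n,i))-\nu_p(L(n,i))$ is bounded independently of $n$.*

*Proof.* Let $\mathcal K\subset\Pi^*[z]/(z^i)$ be the image of $\{\ker\Delta\}$ under $s$. By Lemma 7, this $R$-submodule is stable under $f(z)\mapsto f(z/q)$. The eigenvalues $q^{-j}$ are distinct rational numbers, so $\mathcal K$ is graded by the powers of $z$. It is also stable under $A(z)$, and therefore under each $A_jz^j$.

Write $\tau=\sum\tau_jz^j$. By exactness $s(y_i)\in\mathcal K$, so Lemma 8 gives
$$(n+1-j)(n+2-j)\cdots(n+i-1-j)\,\tau_jz^j\in\mathcal K\qquad(0\le j<i).$$
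For $j\le l<i$, this coefficient divides $Q_l=(n+1-l)(n+2-l)\cdots(n+i-1)$. The definition of $\tau$ says that
$$(l-n)\,\sigma_lz^l=\sum_{j\le l}A_{l-j}z^{l-j}(\tau_jz^j).$$
Hence $(n-l)Q_l\,\sigma_lz^l\in\mathcal K$.

Each $(n-l)Q_l$ divides $P=\prod_{|a|<i}(n+a)$, so $P\sigma(z)\in\mathcal K$. By the injectivity of $s$ and the last formula of Lemma 7, $PJ(g)$ lies in $\{\ker\Delta\}$. By (1), there is thus a constant $C$ with $\nu_p(d)\le C+\nu_p(P)$ for all large $n$, and hence, after enlarging $C$, for all $n\ge i$. Finally, the product $P$ of $2i-1$ consecutive integers divides $(2i-2)!$ times their least common multiple. ∎

*Proof (of Theorem 1).* The lower bound is Lemma 2. The upper bound follows from Lemma 4 at the primes $p>i$, and from Lemma 9 at the finitely many others. ∎

## 4 Samelson products on PU(n)

Let $X=\mathrm{PU}(n)$, let $g$ be its identity map, and put $\mathcal N=\pi_{2i-1}(X;\mathrm U(n))$. Let $\mathcal N_0\subset\mathcal N$ be the kernel of stabilisation to $\mathrm U(n+i)$. The operator $T_g$ need not preserve $\mathcal N_0$. The next lemma replaces (1).

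**Lemma 10.** *There is a positive integer $c$, depending only on $i$ and with no prime factor greater than $i$, such that*
$$cn\,(T_g\delta_i-\delta_i)\in\mathcal N_0+T_g\mathcal N_0 .$$

*Proof.* The line bundle $H=g(\mathbb Ce_1)$ over $X$ is pulled back, by the first column, from the lens space $Y=S^{2n-1}/(\mathbb Z/n)$. Let $M=(S^2)^{i-1}$, and let $\lambda$ be the external product of the Hopf bundles. Put $x=c_1(\lambda)$ and $y=c_1(H)$.

We first seek an embedding of $\lambda\otimes H$ in $\mathbb C^n$ over $M\times Y$. The primary obstruction is $\pm(x+y)^n$. It vanishes because $y^n=0$, $ny=0$, and $x^a$ is divisible by $a!$.

The higher obstructions lie in $H^{2n+j}(M\times Y;\pi_j^s)$ for $1\le j\le2i-3$. Since $\dim Y=2n-1$, each is killed by pulling back along the self-map of $M$ of degree $|\pi_j^s|$ on every factor. These orders involve only primes $p\le i$. So, after replacing $\lambda$ by a fixed power $\lambda^{c_0}$, there is a subbundle $\ell\subset\mathbb C^n$ isomorphic to $\lambda\otimes H$. Put $c=c_0^{\,i-1}$.

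A subbundle $B\subset\mathbb C^N$ over $M\times X$ defines a loop of unitary maps, acting by scalars on $B$ and trivially on $B^\perp$. Restricting along a map $S^{2i-1}\to\Sigma M_+$ of degree one on the top cell gives a class
$$[B]\in\pi_{2i-1}(X;\mathrm U(N)).$$
This class is additive on orthogonal sums, and $[gB]=T_g[B]$ when $N=n$. For dimension reasons $\lambda$ embeds in $\mathbb C^i$. By Bott periodicity $[\lambda]=c\delta_i$, for a suitable choice of sign.

The subbundle $g^{-1}\ell\subset\mathbb C^n$ is isomorphic to $\lambda$. In $\mathbb C^n\oplus\mathbb C^i$, both can be rotated onto a copy of $\lambda$ in the second summand. Hence
$$T_g^{-1}[\ell]-c\delta_i\in\mathcal N_0.$$

Next embed $\lambda\otimes\mathbb C^n$ in $\mathbb C^{n+i}$ over $M$. The line bundles $\ell$ and $\lambda\otimes g(\mathbb Ce_1)$ are defined and isomorphic over $M\times Y$. This space has dimension $2n+2i-3$, so they are homotopic as subbundles of $\mathbb C^{n+i}$. The $n$ lines $\lambda\otimes g(\mathbb Ce_j)$ are orthogonal and mutually homotopic, with sum $\lambda\otimes\mathbb C^n$. The same is true with $g$ replaced by $1$. So $n[\ell]=[\lambda\otimes\mathbb C^n]=n[\lambda]$ in $\mathrm U(n+i)$, that is,
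$$n([\ell]-c\delta_i)\in\mathcal N_0 .$$
The last two displays give the statement. ∎

Now let $p$ divide $n$, put $r=\nu_p(n)$, and complete at $p$. The group $\mathcal H=[X,\mathrm{PU}(n)]$ is a finitely generated nilpotent pro-$p$ group. The image $\mathcal H_0$ of $[X,\mathrm{SU}(n)]$ is a normal subgroup which preserves $\mathcal N_0$. The quotient $\mathcal H/\mathcal H_0\cong\mathbb Z/p^r$ is detected on fundamental groups, and $\psi$ acts on it as $q$.

Put $\xi=cd\,\delta_i$. Then $\mathcal H_0$ fixes $\xi$, and by normality it also fixes $T_g\xi$. Since $n$ divides $d$, Lemma 10 gives
$$T_g\xi-\xi=b+T_ga,\qquad a,b\in\mathcal N_0.\tag{4}$$

**Lemma 11.** *We have $\nu_p(d')\le\nu_p(c)+(6i+1)\nu_p(d)$.*

*Proof.* Take $q=1+p^{r+1}$, so that $\psi g=h_0g$ with $h_0\in\mathcal H_0$. The operator $\psi'=T_{h_0}^{-1}\psi$ preserves $\mathcal N_0$ and satisfies $\psi'T_g=T_g\psi$. Both $\psi$ and $\psi'$ act on $v=T_g\xi-\xi$ as $q^i$.

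Let $f(x)=\prod_{w=n+1}^{n+i}(x-q^w)$. By (2), $f(\psi)$ annihilates $\mathcal N_0$. Applying $f(\psi')$ to (4) shows that $f(q^i)v\in\mathcal N_0$. Applying $f(\psi)$ then gives $f(q^i)^2v=0$.

Each $w-i$ divides $L$, so $\nu_p(q^w-q^i)=r+1+\nu_p(w-i)\le3\nu_p(d)$. The bound follows. ∎

**Lemma 12.** *If $p-1$ divides none of $n-i,\dots,n+i$, then $T_g\xi=\xi$.*

*Proof.* The hypothesis forces $p\ge2i+3$. Let $q$ be a primitive root modulo $p$, with Teichmüller representative $\omega$. Let $\theta=\lim_j\psi^{p^{j!}}$, acting on $\mathcal H$ and $\mathcal N$. It has order prime to $p$ on finite invariant quotients. We say that an element has *weight* $u$ if $\theta$ acts on it as $\omega^u$. Thus $\xi$ has weight $i$. By (2), every element of $\mathcal N_0$ is a sum of elements of weights $n+1,\dots,n+i$.

There is an $h\in g\mathcal H_0$ with $\theta h=h^\omega$. To see this, filter $\mathcal H_0$ by the open normal subgroups $\mathcal H_{j+1}=\mathcal H_j^p[\mathcal H,\mathcal H_j]$. The map $x\mapsto\theta(x)^{1/\omega}$ fixes the coset $g\mathcal H_0$. If it fixes $x\mathcal H_j$, then it acts on $x\mathcal H_j/\mathcal H_{j+1}$ as an affine map of order prime to $p$, and so has a fixed point. Passing to the limit gives $h$.

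Put $T=T_h$. Then $T\xi=T_g\xi$ and $T\mathcal N_0=T_g\mathcal N_0$, so (4) holds for $T$ after changing $a$. Also $\theta T\theta^{-1}=T^\omega$.

Let $\theta$ act on $\Lambda=\mathbb Z_p[[T-1]]$ by $T\mapsto T^\omega$. Let $T_{[j]}$ be the component of $T$ of weight $j$, and put $\Theta=T_{[1]}$. Expanding $T=\exp(\log T)$ modulo $(T-1)^{p-1}$ shows that $\Lambda=\mathbb Z_p[[\Theta]]$, and that
$$T_{[j]}\in\Theta^j\big(1/j!+\Theta\Lambda\big)\qquad(0\le j\le p-2).$$
Write $a=\sum a_w$ according to weight. If $u$ is not congruent modulo $p-1$ to any of $i,n+1,\dots,n+i$, the component of (4) of weight $u$ is
$$T_{[u-i]}\xi=\sum_{w=n+1}^{n+i}T_{[u-w]}a_w.\tag{5}$$

Let $u_0$ be the least integer greater than $n$ which is congruent to $i+1$. By hypothesis, $n+2i+2\le u_0\le n+p-1$. For each $u=n+i+1,\dots,n+2i$, multiply (5) by $\Theta^{u_0-u}$. The least residue of $u-i$ is $u-u_0+p$, so the left-hand side now lies in $\Theta^p\Lambda\xi$.

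The right-hand sides are $i$ linear combinations of the $i$ elements $\Theta^{u_0-w}a_w$. Modulo $\Theta$, their matrix is $\big(1/(u-w)!\big)$, whose determinant
$$\prod_{j=0}^{i-1}\frac{j!}{(i+j)!}$$
is a unit. Hence each $\Theta^{u_0-w}a_w$ lies in $\Theta^p\Lambda\xi$. Now (5) for $u=u_0$ gives $\Theta\xi\in\Theta^p\Lambda\xi$. It follows that $\Theta\xi=0$, and so $T\xi=\xi$. ∎

We turn to the lower bound. Suppose that $d$ divides $k$, and let $\phi$ be a section of the evaluation map $\mathcal G_{i,k}(\mathrm{SU}(n))\to\mathrm{SU}(n)$. The associated vector bundle $E$ over $S^{2i}$ has class $n+k\beta$, where $\beta$ generates $\tilde K(S^{2i})$.

The section $\phi$ is an automorphism of $E$ over $S^{2i}\times\mathrm{SU}(n)$. Its class in $K^{-1}$ has the form $u+\beta u'$, where $u\in K^{-1}(\mathrm{SU}(n))$ is the tautological class. For $2\le m\le n$, define $\mu_m\in\mathbb Z$ by
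$$\delta_m^*u'=\mu_m\,\delta_m^*u .$$
Parts (a) and (b) below are Chern character calculations of the kind used in [10]. Part (c) detects the centre.

**Lemma 13.** *(a) If $m+i>n$, then $\mu_m=k\,(i-1)!\,(m-1)!/(m+i-1)!$.*

*(b) If $m\equiv m'\pmod{p-1}$, for any prime $p$, then $\mu_m\equiv\mu_{m'}\pmod p$.*

*(c) If $\phi$ commutes with multiplication by the centre of $\mathrm{SU}(n)$, and $p$ divides $n$, then $\mu_p\equiv k/n\pmod p$.*

*Proof.* (a) Clutching $E$ by $\phi\delta_m$ gives a bundle of rank $n$ over $S^{2i}\times S^{2m}$. Its Chern character is $n+k\iota+\iota'+\mu_m\iota\iota'$, for generators $\iota,\iota'$ of the two factors. By Newton's formula,
$$c_{m+i}=\pm\big(k(i-1)!\,(m-1)!-(m+i-1)!\,\mu_m\big)\,\iota\iota'.$$
This class vanishes when $m+i>n$.

(b) Restriction to $\Sigma\mathbb CP^{n-1}\subset\mathrm{SU}(n)$ detects the indecomposables in cohomology. It sends $u$ to the suspension of $\lambda-1$, where $\lambda$ is the Hopf bundle. It sends $u'$ to the suspension of $\sum a_j(\lambda^j-1)$, for some integers $a_j$. Comparing Chern characters gives $\mu_m=\sum a_jj^{m-1}$, and Fermat's theorem applies.

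(c) Let $C$ be the subgroup of order $p^r$ in the centre, where $r=\nu_p(n)$. Let $H$ be its standard character, and put $t=H-1$. Then $R(C)=\mathbb Z[t]/(t\rho)$, where
$$\rho=\sum_{j\ge1}\binom{p^r}{j}t^{j-1}$$
is the regular representation. Characters show that every positive power of $t$ has annihilator $\mathbb Z\rho$.

Let $C$ act on $S=S^{2p-1}$ by scalars, so that $K(S/C)=R(C)/(t^p)$. Since $p^r$ divides $\binom{p^r}{j}$ for $0<j<p$, the relation $t\rho=0$ gives $p^rt=0$ in this ring. Thus $nH$ is stably trivial over $S/C$. As $\dim S<2n$ and $H^1(S/C;\mathbb Z)=0$, it is trivial as an $\mathrm{SU}(n)$-bundle. Equivalently, there is a $C$-equivariant map $f\colon S\to\mathrm{SU}(n)$.

The composite $\phi f$ is an equivariant isomorphism $E\to E\otimes H$ over $S^{2i}\times S$. By the equivariant Thom isomorphism, its difference class in $K_C(S^{2i}\times(D^{2p},S))$ is $(\alpha+\beta\alpha')U$. Here $\alpha,\alpha'\in R(C)$, and the Thom class $U$ is normalised to restrict to $t^p$ at the origin. Restricting to the origin gives
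$$\alpha t^p=nt,\qquad\alpha't^p=kt.$$
Hence $\alpha'-(k/n)\alpha\in\mathbb Z\rho$. Forgetting the action, $f$ is a multiple of $\delta_p$, so $\dim\alpha'=\mu_p\dim\alpha$. Therefore
$$(\mu_p-k/n)\dim\alpha\equiv0\pmod{p^r}.$$

We also have $\alpha t^{p-1}-n=-(n/p^r)\rho$. In the quotient $(\mathbb Z/p^r)[t]/(t^p)$ of $R(C)$, this reads
$$\dim\alpha\equiv-\frac n{p^r}\binom{p^r}{p}\pmod{p^r}.$$
So $\nu_p(\dim\alpha)=r-1$, and (c) follows. ∎

*Proof (of Theorem 3).* At primes not dividing $n$, the covering $\mathrm{SU}(n)\to\mathrm{PU}(n)$ is an equivalence, so $d$ and $d'$ agree there. The first assertion therefore follows from Lemma 11, after replacing $c_i$ by $cc_i$. Since $d$ divides $d'$ and $p\nmid c$, part (a) follows from Lemma 12.

For (b), take $k=d'$, so that $\mathcal G_{i,k}(\mathrm{PU}(n))\to\mathrm{PU}(n)$ has a section. As $S^{2i}$ is simply connected, $\mathcal G_{i,k}(\mathrm{SU}(n))$ is the pullback of this fibration to $\mathrm{SU}(n)$. We thus obtain a section $\phi$ commuting with the centre.

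Since $n-1\equiv p\pmod{p-1}$, Lemma 13 gives
$$\frac kn\equiv\mu_p\equiv\mu_{n-1}=\frac{k\,(i-1)!}{(n-1)\,n\cdots(n+i-2)}\equiv-(i-1)\frac kn\pmod p.$$
As $p>i$, it follows that $p$ divides $k/n$. But $\nu_p(d)=\nu_p(L)=\nu_p(n)$ by Theorem 1. ∎

## 5 Homotopy invariants of gauge groups

As in [10, 25], we distinguish gauge groups by counting homotopy classes of maps into them. For the dependence of the $p$-local type on the divisibility of $k$, see also [16].

**Lemma 14.** *Let $G=\mathrm{SU}(n)$ or $\mathrm{PU}(n)$, and let $B$ be either $G$ or an odd sphere of dimension at least $3$. Suppose that $\nu_p(k)<\nu_p(l)$, and that some $f\colon B\to G$ satisfies $k\partial_1f\ne0$ and $l\partial_1f=0$ at $p$. Then $\mathcal G_{i,k}\not\simeq_{(p)}\mathcal G_{i,l}$.*

*Proof.* Let $F$ be the homotopy fibre of the rationalisation of $B$. It is connected, with finite fundamental group and torsion homotopy groups, and $F\to B$ is a mod $p$ equivalence. So $k\partial_1f$ remains non-zero as a map from $F$ to the $p$-completion of $\Omega_0^{2i-1}G$. There are no phantom maps into this completion [24], so the map is non-zero on some finite connected subcomplex $Z\subset F$.

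We next make $Z$ rationally acyclic by attaching finitely many cells. Choose $e\ge\max(3,\dim Z)$.

1. Kill the kernel of $\pi_1(Z)\to\pi_1(F)$, which makes $\pi_1(Z)$ finite.
2. Kill the rational homotopy groups in degrees $2,\dots,e-1$.
3. The rational Hurewicz map is now onto in degree $e$. Attach $(e+1)$-cells along a basis of $H_e(Z;\mathbb Q)$.

In the last two steps we may replace the attaching maps by multiples, so that the map to $F$ extends.

Localise at $p$. The groups $[Z,G]$ and $[Z,\Omega^{2i}G]$ are finite, and the evaluation fibration gives
$$\big|[Z,\mathcal G_{i,k}]\big|=\big|\{h\in[Z,G]:k\partial_1h=0\}\big|\cdot\big|\operatorname{coker}\big(k\,\Omega\partial_1\colon[Z,\Omega G]\to[Z,\Omega^{2i}G]\big)\big|.$$
Replacing $k$ by $l$ does not decrease the second factor, and strictly increases the first. ∎

*Proof (of Theorems 2 and 4).* Suppose that $\nu_p(L,k)<\nu_p(L,l)$. By Lemma 2 and bilinearity, some multiple $f$ of some $\delta_m$ has $\partial_1f$ of order $p^{\nu_p(k)+1}$. Lemma 14 then proves Theorem 2(a) for both groups.

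Theorem 2(b) and (c) follow from Lemma 1 and Theorem 1. In the three cases listed in Theorem 4 we have $\nu_p(d')=\nu_p(d)$, by [22] or by Theorem 3(a), so Lemma 1 applies again.

In the situation of Theorem 3(b), apply Lemma 14 to the identity of $\mathrm{PU}(n)$, with $k=L$ and $l=0$. ∎

## 6 Special cases

### 6.1 SU(n)-bundles over $S^6$ and $S^8$

**Corollary 1.** *Let $p\ge5$, and put*
$$m_3=n(n^2-1)(n^2-4),\qquad m_4=\operatorname{lcm}(n-3,\dots,n+3).$$
*For $i=3,4$ and every $n\ge i$, we have $\mathcal G_{i,k}(\mathrm{SU}(n))\simeq_{(p)}\mathcal G_{i,l}(\mathrm{SU}(n))$ if, and only if, $\nu_p(m_i,k)=\nu_p(m_i,l)$.* ∎

### 6.2 SU(n)-bundles over $S^{2p}$

The equality $\nu_p(d)=\nu_p(L)$ does not extend to $p=i$.

**Corollary 2.** *If $p$ is a prime with $p<n$ and $p\nmid n$, then $p\,L(n,p)$ divides $d(n,p)$.*

*Proof.* Let $pa<n<p(a+1)$, so that $\nu_p(L)=\nu_p(pa(a+1))$. Lemma 13(a) and (b), with $k=d$, give
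$$\frac{d}{pa}\equiv\mu_{n-p+1}\equiv\mu_n\equiv\frac d{p(a+1)}\pmod p.$$
Hence $\nu_p(d)>\nu_p(pa(a+1))$. ∎

### 6.3 PU(n)-bundles for composite $n$

The smallest case of Theorem 3(b) is $n=6$, $i=2$, $p=3$. There are exactly two $3$-local homotopy types of $\mathrm{SU}(6)$-gauge groups over $S^4$. For $\mathrm{PU}(6)$, the gauge groups with $k=0,1,3$ are pairwise inequivalent at $3$.

**Corollary 3.** *For every $i\ge2$, the ratio $d'(n,i)/d(n,i)$ is unbounded as $n$ varies.*

*Proof.* By Dirichlet's theorem, choose primes $i<p_1<\dots<p_r$ with $p_j\equiv2\pmod{p_1\cdots p_{j-1}}$. Then $\prod p_j$ and $\prod(p_j-1)$ are coprime. So there is an $n\ge i$ which is divisible by the first product and congruent to $2$ modulo the second. By Theorem 3(b), $p_1\cdots p_r$ divides $d'/d$. ∎
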